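# Black hole sensitivities at arbitrary spin in Einstein-scalar-Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Einstein-scalar-Gauss-Bonnet gravity, a black hole enters the two-body problem through its sensitivities, which measure how its mass responds to an ambient scalar field. For spinning black holes, the terms beyond leading order in the coupling have been accessible only through slow-rotation series or numerical solutions. We obtain the next-to-leading terms in closed form, for every subextremal spin and every coupling function. They are governed by one function of the spin, built from elementary functions and Clausen's function. In the shift-symmetric theory the result is accurate through fourth order in the dimensionless coupling. Near extremality the new function is ten times larger than its fourth-order slow-rotation estimate, and its limit gives the leading shift of the Kerr bound in terms of Catalan's constant. For spins up to 1/2 we also derive bounds, nonperturbative in the coupling, on the onset of scalarization of isolated black holes and of binaries.

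## I. Introduction

The phase of a gravitational-wave signal is a precise record of the forces between two compact objects. To read it as a test of general relativity, one needs the corresponding prediction in other theories of gravity. That prediction has to cover spinning black holes, including rapidly spinning ones.

In Einstein-scalar-Gauss-Bonnet (ESGB) gravity, curvature sources a scalar field. Black holes acquire scalar hair either unavoidably [1] or through an instability [2]. Julié and Berti [3] showed that an inspiralling black hole adjusts to the field of its companion at constant Wald entropy, and expanded the resulting "sensitivities" in the coupling. Julié, Silva, Berti and Yunes [4] computed them numerically for nonrotating black holes and studied the consequences for binaries. They left rotation as an open problem.

Several parts of that problem have been addressed. The scalar charge is known for all spins at leading order in the coupling [5], and for a linear coupling it is proportional to the temperature [6]. Higher orders have been obtained as series in the spin [7,8], and Almeida and Zhou [9] derived sensitivities for slowly rotating black holes. Rapid rotation has been treated numerically [10–12]. Recently, analytic rotating solutions were found in pure higher-curvature gravity [13]. Adapting a generating function from that setting, Hu, Pang and Saskowski [14] obtained the first-order scalar field on Kerr at arbitrary spin. At that order the metric is still Kerr, and the charge is the one given in Ref. [5].

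Here we go to the next order, where the hair backreacts, without expanding in the spin. We find the mass as a function of entropy, angular momentum and ambient scalar field, Eqs. (8) and (12)–(13), and from it the sensitivities (15)–(17). As in the work of Reall and Santos [15], the corrected metric is not needed. What is needed is the self-energy of the scalar cloud, and our main technical step is its exact evaluation. The answer reproduces published results at both ends of the spin range [7,16]. To our knowledge it has not been obtained before. Apart from the bounds for the Gaussian theory, our results are perturbative in the coupling, so they do not supersede the finite-coupling curves of Ref. [4] at zero spin.

Section II reduces the problem to an integral over the Kerr exterior. Section III gives its value and the sensitivities in three theories, Sec. IV turns to binaries, and Sec. V concludes. The integral is evaluated in Appendices A and B and compared with the literature in Appendix C. Units are such that $G=c=1$.

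## II. Einstein-scalar-Gauss-Bonnet gravity

### A. Action and field equations

In the conventions of Ref. [4], the action is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\left[R-2(\partial\varphi)^2+\ell^2f(\varphi)\,\mathcal G\right],\tag{1}
$$

where $\mathcal G=R^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma}-4R^{\mu\nu}R_{\mu\nu}+R^2$ and $\ell$ is a length. The scalar obeys

$$
\Box\varphi=-\tfrac14\ell^2f_{,\varphi}\,\mathcal G .\tag{2}
$$

The metric equation sets $R_{\mu\nu}$ equal to $2\partial_\mu\varphi\,\partial_\nu\varphi$ plus contractions of the curvature with $\ell^2\nabla_\mu\nabla_\nu f$. We need only this structure.

### B. Rotating black holes

Consider a stationary, asymptotically flat black hole with mass $M$, angular momentum $J\ge0$, and $\varphi=\bar\varphi+Q/r+\dots$ at large distance. Its Wald entropy and first law are [3,17]

$$
S_{\rm W}=\frac14\oint\left(1+2\ell^2f\,{}^{(2)}\!R\right)dA\equiv4\pi\mu^2,\qquad
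\delta M=T\,\delta S_{\rm W}+\Omega\,\delta J-Q\,\delta\bar\varphi ,\tag{3}
$$

where ${}^{(2)}\!R$ is the intrinsic curvature of the horizon. We seek $M(\mu,J,\bar\varphi)$ on the branch connected to Kerr. As usual in perturbation theory, we assume that this branch depends smoothly on the coupling and on its parameters away from extremality.

Replace $f(\varphi)$ by $f(\bar\varphi)+\epsilon[f(\varphi)-f(\bar\varphi)]$, with $\epsilon=1$ at the end. At $\epsilon=0$ the coupling is topological and only adds $4\pi\ell^2f(\bar\varphi)$ to the entropy. The solution is then Kerr, with mass $m$ and dimensionless spin $\chi$ given by

$$
\hat\mu^2=\mu^2-\ell^2f(\bar\varphi)>\frac J2,\qquad m^2=\hat\mu^2+\frac{J^2}{4\hat\mu^2},\qquad \chi=\frac J{m^2}.\tag{4}
$$

We write $\chi=\sin\lambda$, with $0\le\lambda<\pi/2$, and define

$$
k=\cos\lambda,\quad r_\pm=1\pm k,\quad \tau=\tan\frac\lambda2,\quad t=\tau^2,\quad q=\frac k{1+k},\quad f_n=\frac{\ell^2f^{(n)}(\bar\varphi)}{m^2}.\tag{5}
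$$

Note that $\tau=J/2\hat\mu^2$.

From now on $r$ is the Boyer-Lindquist radius in units of $m$, $y=\cos\theta$, and $z=r-i\chi y$. On Kerr, $m^4\mathcal G=48\,{\rm Re}\,z^{-6}$. For stationary axisymmetric fields, Eq. (2) becomes $-L\varphi=\epsilon(\ell^2f_{,\varphi}/m^2)\,s$, where

$$
L=\partial_r\Delta\,\partial_r+\partial_y(1-y^2)\partial_y,\qquad \Delta=(r-r_+)(r-r_-),\qquad s={\rm Re}\,P,\qquad P=\frac{12\bar z}{z^5}.\tag{6}
$$

Let $\langle F\rangle=\frac12\int_{r_+}^\infty dr\int_{-1}^1dy\,F$. Let $\mathsf G$ be the inverse of $-L$ on regular functions that vanish at infinity. It is symmetric: $\langle F_1\mathsf GF_2\rangle=\langle F_2\mathsf GF_1\rangle$.

The source of the metric equation and the nontopological correction to the entropy are both $O(\epsilon^2)$. At fixed $(\mu,J,\bar\varphi)$ the metric therefore changes only at $O(\epsilon^2)$, and

$$
\varphi=\bar\varphi+\epsilon f_1u+\epsilon^2f_1f_2\,\mathsf G(su)+O(\epsilon^3),\qquad u=\mathsf Gs .
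$$

The free energy $M-TS_{\rm W}-\Omega J$ is $T$ times the on-shell Euclidean action. Since the action is stationary, its $\epsilon$-derivative at fixed $(T,\Omega,\bar\varphi)$ comes from the explicit $\epsilon$ alone [15]. The Gauss-Bonnet boundary term is weighted by $f(\varphi)-f(\bar\varphi)$ and vanishes at infinity. A Legendre transformation gives

$$
\left.\frac{\partial M}{\partial\epsilon}\right|_{\mu,J,\bar\varphi}
=-\frac{\ell^2}{16\pi}\int d^3x\sqrt{-g}\,[f(\varphi)-f(\bar\varphi)]\,\mathcal G
=-mf_1^2\left[\epsilon\langle su\rangle+\tfrac32\epsilon^2f_2\langle su^2\rangle\right]+O(\epsilon^3),\tag{7}
$$

where we used $\langle s\,\mathsf G(su)\rangle=\langle su^2\rangle$. Integrating over $\epsilon$,

$$
M=m\left[1-\tfrac12f_1^2\,W(\chi)-\tfrac12f_1^2f_2\,Y(\chi)+O(\ell^8)\right],\qquad W=\langle su\rangle,\quad Y=\langle su^2\rangle .\tag{8}
$$

All remainders are at fixed $\chi<1$. Integration by parts shows that $W$ is the gradient energy of $u$, so $W>0$.

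## III. Black hole sensitivities

When tides and horizon absorption are neglected, an inspiralling black hole keeps both $\mu$ and $J$ constant. Its sensitivities are

$$
\alpha=\left.\frac{\partial\ln M}{\partial\bar\varphi}\right|_{\mu,J}=-\frac QM,\qquad
\beta=\left.\frac{\partial\alpha}{\partial\bar\varphi}\right|_{\mu,J},\qquad
\alpha_I=\left.\frac{\partial\ln I}{\partial\bar\varphi}\right|_{\mu,J},\tag{9}
$$

where $I=J/\Omega$. The last is the moment of inertia sensitivity, proposed in Ref. [4] by analogy with neutron stars [18].

We compute $W$ in three steps.

1. Define $U=\mathsf GP$, $W_+=\langle\bar PU\rangle$ and $W_-=\langle PU\rangle$. Both integrals are real, because complex conjugation amounts to $y\to-y$. Hence
$$
W=\tfrac12(W_++W_-).\tag{10}
$$

2. Remove the leading pole, as in Ref. [14]. Direct differentiation gives
$$Lz^{-n}=n(n-1)(\bar z-1)z^{-n-1}-n(n+1)\bar zz^{-n-2}.$$
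It follows that
$$
U=U_0-\mathsf GN,\qquad U_0=z^{-1}+z^{-2}+z^{-3},\qquad N=6z^{-4}+2z^{-3}.\tag{11}
$$

3. Write $N$ as a parameter derivative of $\zeta^{-2}$, with $\zeta$ linear in $r$ and $y$. Appendix A evaluates $\langle\zeta'^{-2}\,\mathsf G\zeta^{-2}\rangle$ for any two such functions, and Appendix B takes the derivatives.

To state the result, let

$$
\eta(\lambda)=\ln\frac{\cos(\lambda/2)}{\cos\lambda},\qquad
\Xi=\int_0^\lambda\eta(\psi)\,d\psi={\rm Cl}_2(\pi-\lambda)-\tfrac12{\rm Cl}_2(\pi-2\lambda),
$$

where ${\rm Cl}_2(\theta)=\sum_{n\ge1}n^{-2}\sin n\theta$ is Clausen's function. Then

$$
\begin{aligned}
W_+={}&\frac{3\Xi-k(3+k)\,r_-^3\,\lambda}{4\chi^{11}}-\frac{k(3+2\chi^2)\,\eta}{4\chi^{10}}\\
&+\frac{r_-\left(4+4k-k^2-18k^3+13k^4+13k^5-12k^6-4k^7+4k^8\right)}{8\chi^{10}},
\end{aligned}\tag{12}
$$

$$
\begin{aligned}
W_-={}&\frac{\lambda\sin5\lambda-2\eta\cos5\lambda}{5\chi^6}-\frac{102-775t+398t^2-5t^3}{480\,\chi^2\,t}\\
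&+\frac{133-6265t+2191t^2-51t^3}{6720}.
\end{aligned}\tag{13}
$$

The poles at $\chi=0$ cancel, and both functions tend to $73/480$ there.

At fixed $\mu$ and $J$, Eq. (4) implies

$$
\partial_{\bar\varphi}\ln m=-qf_1,\qquad\partial_{\bar\varphi}\lambda=2\tau f_1,\qquad\partial_{\bar\varphi}f_n=f_{n+1}+2qf_1f_n .\tag{14}
$$

Applying these rules to Eq. (8) gives

$$
\alpha=-qf_1-Wf_1f_2-\left(2qW+\tau W_{,\lambda}\right)f_1^3-Y\left(f_1f_2^2+\tfrac12f_1^2f_3\right)+O(\ell^8),\tag{15}
$$

$$
\beta=-qf_2+\frac{2(1-k-k^2)}{(1+k)^2}f_1^2-W\left(f_2^2+f_1f_3\right)+O(\ell^6).\tag{16}
$$

Similarly, $\Omega=\partial M/\partial J$ follows from $\partial_J\ln m=\tau/2m^2$ and $\partial_J\lambda=1/m^2$. We find

$$
\begin{aligned}
I&=2m^3r_+\left[1+\left(\frac{W_{,\lambda}}\tau-\frac32W\right)f_1^2+O(\ell^6)\right],\\
\alpha_I&=-\frac{2+k}{1+k}f_1+\left(\frac{2W_{,\lambda}}\tau-3W\right)f_1f_2+O(\ell^6).
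\end{aligned}\tag{17}
$$

The term $-qf_1$ is the known leading result [5]. All $O(\ell^4)$ terms are now explicit, and to this order $m$ and $\chi$ may be replaced by $M$ and $J/M^2$. The function $Y$ first enters at $O(\ell^6)$. It is an integral of the known field $u$, which we have not reduced further.

For slow rotation, Eqs. (12) and (13) give

$$
W=\frac{73}{480}-\frac{21}{320}\chi^2-0.0128268\,\chi^4+0.0021342\,\chi^6+O(\chi^8).\tag{18}
$$

Near extremality they give

$$
W=W_e+k\left[\ln(2k^2)+\frac{89}{210}-\frac{3\pi}{16}\right]+O(k^2\ln k),\qquad
W_e=\frac{3\mathcal C}8+\frac\pi{20}+\frac{137}{560}\approx0.7452,\tag{19}
$$

where $\mathcal C$ is Catalan's constant. Table I shows that $W$ first decreases and then rises steeply. The low-order series misses this rise.

| $\chi$ | 0 | 0.6 | 0.8 | 0.96 | $\to1$ |
|---|---|---|---|---|---|
| $q$ | 0.500 | 0.444 | 0.375 | 0.219 | 0 |
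| $W$ | 0.152 | 0.127 | 0.110 | 0.153 | 0.745 |
| Eq. (18) through $\chi^4$ | 0.152 | 0.127 | 0.105 | 0.081 | 0.074 |

*Table I. The leading and next-to-leading coefficients of $\alpha$, from the closed forms.*

The extremal limit is best taken at fixed $T$ and $J$. The $O(\ell^4)$ correction to the free energy $M-TS_{\rm W}$ is then $-\frac12mf_1^2W$, evaluated on the Kerr solution with those values of $T$ and $J$. Since $T\propto k$ near extremality, and $k\,\partial_kW\to0$, the coefficients through this order have finite limits as $T\to0$:

$$
\frac J{M^2}\to1+W_ef_1^2,\qquad\alpha\to-W_ef_1f_2 .\tag{20}
$$

The first relation gives the weak-coupling size of the violation of the Kerr bound seen numerically in Ref. [10]. These are limits of expansion coefficients and do not imply that a regular extremal solution exists. In fact the $k\ln k$ term produces a $\ln T$ in the entropy, consistent with the singular horizon scalar described in Refs. [12,14].

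### A. Shift-symmetric theory

For $f=2\varphi$, only $f_1=2\ell^2/m^2$ is nonzero. Reflecting $\varphi-\bar\varphi$ shows that $M/m$ is even in $f_1$, and by Eq. (14) each derivative adds one power of $f_1$. Therefore

$$
\alpha=-qf_1-\left(2qW+\tau W_{,\lambda}\right)f_1^3+O(f_1^5).\tag{21}
$$

This closed form extends to all spins the fourth-order accuracy reached in Ref. [3] at zero spin.

The static sequence of Ref. [4] ends at $f_1\approx1/1.651$, with $\alpha\approx-0.350$. Even at this maximal coupling Eq. (21) gives $-0.337$, while its first term alone gives $-0.303$. At high spin $W_{,\lambda}\simeq-2\ln k$, so the expansion requires $k\gg f_1^2|\ln k|$.

### B. Dilatonic theory

For $f=e^{2\varphi}/4$ we have $f_n=2^{n-1}f_1$, and

$$
\alpha=-qf_1-2Wf_1^2-\left(2qW+\tau W_{,\lambda}+6Y\right)f_1^3+O(f_1^4).\tag{22}
$$

At $\chi=0$, $u=\frac1{2r}+\frac1{2r^2}+\frac2{3r^3}$ and $Y=12511/241920$. In terms of $X=\ell^2f_{,\varphi}(\bar\varphi)/\mu^2$ we then recover the static series of Ref. [3],

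$$\alpha=-\frac X2-\frac{133}{240}X^2-\frac{35947}{40320}X^3+\dots$$

The ratio of the second term of Eq. (22) to the first is $0.61f_1$ at $\chi=0$ and $1.40f_1$ at $\chi=0.96$. Sufficiently close to extremality the second term is the larger one. The vanishing of the charge at extremality, found at leading order, thus does not persist at the next order.

### C. Gaussian theory

For $f=-e^{-6\varphi^2}/12$ and $\bar\varphi=0$, Kerr is an exact solution with $\alpha=0$. Setting $\gamma=\ell^2/M^2$, Eq. (16) gives

$$
\beta=-q\gamma-W\gamma^2+O(\gamma^3)\tag{23}
$$

for every subextremal spin.

For moderate spins, $W$ also controls $\beta$ at finite $\gamma$. To first order in $\bar\varphi$ the metric remains Kerr and $\varphi=\bar\varphi\,w$, where $-Lw=\gamma sw$ and $w\to1$ at infinity. Consider

$$
\mathcal E[F]=\left\langle\Delta F_{,r}^2+(1-y^2)F_{,y}^2-\gamma sF^2\right\rangle .
$$

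The scalarization threshold $\gamma_c(\chi)$ is the coupling at which $\mathcal E$ stops being positive on functions that vanish at infinity. For $\gamma<\gamma_c$, therefore, $w$ minimizes $\mathcal E$ among functions tending to 1. Integration by parts leaves only the surface term at infinity, and gives $\mathcal E[w]=\beta$.

Now $s=12|z|^{-4}\cos(6\arg z)$ and $|\arg z|\le\lambda/2$, so $s\ge0$ when $\chi\le1/2$. Also $\langle s\rangle=q$. With the trial function $1+\nu u$, the Cauchy-Schwarz inequality yields

$$
\beta\le\nu^2W-\gamma\langle s(1+\nu u)^2\rangle\le\nu^2W-\frac\gamma q(q+\nu W)^2
$$

for all real $\nu$. The right-hand side is bounded below only if $\gamma W<q$. Minimizing over $\nu$, we obtain

$$
\gamma_c\le\frac qW,\qquad-\beta\ge\frac{q^2\gamma}{q-\gamma W}\qquad(\chi\le\tfrac12,\ \gamma<\gamma_c).\tag{24}
$$

No expansion in $\gamma$ was used. At $\chi=0$ the first bound is $240/73\approx3.29$, compared with the known threshold $2.90$ [2,4].

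## IV. Binaries of spinning black holes

At Newtonian order, black hole $A$ sits in the field

$$
\bar\varphi_A=\varphi_0-\frac{M_B\alpha_B}R,\tag{25}
$$

where $R$ is the separation and $\varphi_0$ the cosmological value [3,4]. Following Ref. [4], we stop the inspiral at the light ring, $R_{\rm LR}\simeq3(M_A+M_B)$. The statements below hold within this adiabatic, Newtonian description.

Dipole emission is governed by

$$
\alpha_A-\alpha_B=-\ell^2f_{,\varphi}\left[\frac{q_A}{M_A^2}-\frac{q_B}{M_B^2}+\ell^2f_{,\varphi\varphi}\left(\frac{W_A}{M_A^4}-\frac{W_B}{M_B^4}\right)\right]+O(\ell^6).\tag{26}
$$

When spin offsets the mass asymmetry, so that $q_A/M_A^2=q_B/M_B^2$, the $W$ terms supply the leading dipole.

By Eqs. (14) and (25), the companion raises $\lambda_A$ by $2\tau_Aq_Bf_1^Af_1^BM_B/R$ at leading order. It pushes the black hole toward extremality. For equal masses and $R>R_{\rm LR}$, this shift is less than $f_1^2/6$, so the extremal end of the sequence could be reached only if $k_A\lesssim f_1^2$. The logarithm in Eq. (19) shows that the expansion has already failed there. An exit from the domain of existence through extremality therefore cannot be inferred from leading-order sensitivities.

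In the Gaussian theory with $\varphi_0=0$, take two Kerr black holes below threshold and set $\alpha_{A,B}=\beta_{A,B}\,\bar\varphi_{A,B}$. Equation (25) and its counterpart for $B$ acquire a nonzero solution at

$$R_{\rm DS}=(M_AM_B\beta_A\beta_B)^{1/2}.$$

This is the known criterion for dynamical scalarization [19]. Equation (24) turns it into an explicit bound for $\chi_{A,B}\le1/2$:

$$
R_{\rm DS}\ge\frac{\ell^2q_Aq_B}{\sqrt{M_AM_B\,(q_A-\gamma_AW_A)(q_B-\gamma_BW_B)}} .\tag{27}
$$

In particular, two identical black holes with $\gamma>6q/(q^2+6W)$ either have reached the scalarization threshold in isolation or reach $R_{\rm DS}$ before the light ring. This sufficient coupling is $2.58$ at $\chi=0$ and $2.72$ at $\chi=1/2$.

## V. Conclusions

We obtained the next-to-leading sensitivities of ESGB black holes as exact functions of the spin, for any coupling function. The same calculation gives the leading shift of the Kerr bound, and finite-coupling bounds on scalarization for $\chi\le1/2$. It also yields the leading correction to Kerr thermodynamics in dynamical Chern-Simons gravity at all spins (Appendix C).

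The formulas can replace slow-rotation series for the sensitivities in post-Newtonian models. A closed form for $Y$ would complete the third order for general $f$. Locating the end points of rotating constant-entropy sequences at finite coupling remains open, as does resumming the logarithms near extremality.

## Appendix A: The two-source integral

With $r=1+kx$, the operator is $L=\partial_x(x^2-1)\partial_x+\partial_y(1-y^2)\partial_y$ on $x\ge1$, $|y|\le1$. This is $x^2-y^2$ times the flat Laplacian in prolate spheroidal coordinates, so $\mathsf G$ has a positive Coulomb kernel. Our problem thus resembles the two-center integrals of molecular physics, whose relation to dilogarithms [20] suggested that a closed form exists. The derivation below does not rely on those results.

Let

$$
\zeta=c+bx+vy=\frac{1+y}2\zeta_1+\frac{1-y}2\zeta_2+\frac{x-1}2\zeta_3,\qquad\zeta_{1,2}=c+b\pm v,\quad\zeta_3=2b,\tag{A1}
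$$

and let primes denote a second such function. Assume ${\rm Re}\,\zeta_i>0$ and ${\rm Re}\,\zeta_i'>0$. With cyclic permutations understood, define

$$
p_1=\zeta_2\zeta_3,\qquad\vartheta_1=\tfrac12\ln(\zeta_2/\zeta_3),\qquad\delta_i=\vartheta_i-\vartheta_i',\qquad[ij]=\zeta_i\zeta_j'-\zeta_j\zeta_i',
$$

$$
D=\sum_{\rm cyc}(p_3-p_2)p_1'=4\left[bv(c'^2-b'^2-v'^2)-b'v'(c^2-b^2-v^2)\right].
$$

We show that $K=\frac12\int dx\,dy\,\zeta'^{-2}\,\mathsf G\zeta^{-2}$ satisfies

$$
DK=4\Phi,\qquad\Phi=\vartheta_1\vartheta_2'-\vartheta_2\vartheta_1'+\sum_{i=1}^3\left[\Lambda(\vartheta_i)-\Lambda(\vartheta_i')-\Lambda(\delta_i)\right],\tag{A2}
$$

where $\Lambda(\theta)=\int_0^\theta\psi\coth\psi\,d\psi$.

Both sides are holomorphic in the stated domain. For $K$ this follows from the bound $|\zeta|\ge\frac12(1+x)\min_i{\rm Re}\,\zeta_i$. For $\Phi$ it follows from $|{\rm Im}\,\delta_i|<\pi$. It therefore suffices to take all $\zeta_i$ and $\zeta_i'$ real and positive.

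Differentiation gives

$$L\zeta^{-1}=-2\zeta^{-3}\left[b^2-v^2+c(bx-vy)\right].$$

Let the parameters flow according to $\dot c=b^2-v^2$, $\dot b=cb$, $\dot v=-cv$, where the dot is $d/d\sigma$. Then

$$
L\zeta^{-1}=\frac d{d\sigma}\zeta^{-2},\qquad\dot\zeta_1=\tfrac12\zeta_1(\zeta_2+\zeta_3-\zeta_1),\qquad\dot p_i=\sqrt{p_1p_2p_3}.\tag{A3}
$$

This flow is Kovalevskaya's form of the Euler top. All three $p_i$ grow by the same amount, so $D$ is conserved. They diverge at a finite $\sigma_*$, where $\zeta_i\to\infty$ and $\vartheta_i\to0$. Consequently

$$
\mathsf G\zeta^{-2}=\int_0^{\sigma_*}\frac{d\sigma}{\zeta(\sigma)},\qquad\dot K=-\frac12\int\frac{dx\,dy}{\zeta\,\zeta'^2}.\tag{A4}
$$

The first integral is regular and vanishes at infinity, as required. It represents the generating function used in Ref. [14].

To evaluate the second, let $n_i$ be the three terms of $\zeta'$ in Eq. (A1), each divided by $\zeta'$. They range over the unit simplex. With $\rho_i=\zeta_i/\zeta_i'$,

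$$
\frac{dx\,dy}{\zeta'^3}=\frac{4\,dn_1dn_2}{\zeta_1'\zeta_2'\zeta_3'},\qquad\frac\zeta{\zeta'}=\sum_in_i\rho_i .
$$

The simplex integral of $(\sum n_i\rho_i)^{-1}$ is the second divided difference of $\rho\ln\rho$. Hence

$$
\dot K=-2\sum_{\rm cyc}\frac{\zeta_1\ln\rho_1}{[12][13]},\tag{A5}
$$

understood by continuity where a bracket vanishes.

Expanding the brackets shows that $D=(\zeta_2-\zeta_1)\zeta_2'[13]-(\zeta_3-\zeta_1)\zeta_3'[12]$. We also have $\dot\vartheta_3=(\zeta_2-\zeta_1)/2$, $2\zeta_1\zeta_2'/[12]=1+\coth\delta_3$ and $\sum\vartheta_i=0$. Together these give

$$
\frac{D\,\zeta_1}{[12][13]}=\dot\vartheta_3\coth\delta_3-\dot\vartheta_2\coth\delta_2-\dot\vartheta_1 .
$$

Inserting this in Eq. (A5),

$$
D\dot K=-4\sum_i\dot\vartheta_i\,\delta_i\coth\delta_i+2\sum_i\dot\vartheta_i\ln\zeta_i-2\sum_i\dot\vartheta_i\ln\zeta_i' .
$$

The last term equals $4(\dot\vartheta_1\vartheta_2'-\dot\vartheta_2\vartheta_1')$. The middle term equals $2\sum\zeta_i\vartheta_i$. Since $\dot\vartheta_3\coth\vartheta_3=-(\zeta_1+\zeta_2)/2$, it also equals $4\sum\dot\vartheta_i\,\vartheta_i\coth\vartheta_i$. Thus $D\dot K=4\dot\Phi$. Both $K$ and $\Phi$ vanish as $\sigma\to\sigma_*$, which proves Eq. (A2).

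We will also need the derivative of $\Phi$ with respect to $c$. Using $\sinh\vartheta_3=(\zeta_1-\zeta_2)/(2\sqrt{p_3})$ and $\sinh\delta_3=[12]/(2\sqrt{p_3p_3'})$, it is

$$
\partial_c\Phi=\frac{\vartheta_1}{\zeta_2-\zeta_3}+\frac{\vartheta_2}{\zeta_1-\zeta_3}+\frac{\vartheta_1'}{\zeta_1}+\frac{\vartheta_2'}{\zeta_2}-\sum_{\rm cyc}\delta_3\,\partial_c\ln[12].\tag{A6}
$$

## Appendix B: Evaluation of $W_\pm$

Equation (11) and the symmetry of $\mathsf G$ give $W_\pm=E_\pm+V_\pm$, where

$$
E_+=\langle\bar PU_0-\bar U_0N\rangle,\quad E_-=\langle(P-N)U_0\rangle,\quad V_+=\langle\bar N\mathsf GN\rangle,\quad V_-=\langle N\mathsf GN\rangle .
$$

### 1. The elementary terms

Since $\bar z=2r-z$,

$$
(P-N)U_0=24r(z^{-8}+z^{-7}+z^{-6})-18z^{-7}-20z^{-6}-20z^{-5}-2z^{-4}.
$$

Direct integration gives

$$
\langle z^{-n}\rangle=\frac{{\rm Im}\,[(1+i\tau)/2]^{n-2}}{\chi(n-1)(n-2)},\qquad\langle rz^{-n}\rangle=r_+\langle z^{-n}\rangle+\frac{\langle z^{1-n}\rangle}{n-1}.
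$$

With $r_+=2/(1+t)$ and $\chi=\tau r_+$, the sum $E_-$ is the last term of Eq. (13).

For $E_+$, polar coordinates in the $z$ plane give

$$
\langle z^{-j}\bar z^{-n}\rangle=\frac1{\chi d}\int_0^{\lambda/2}\cos[(j-n)\psi]\left(\frac{\cos^d\psi}{r_+^d}-\frac{\sin^d\psi}{\chi^d}\right)d\psi,\qquad d=j+n-2 .
$$

The terms of $E_+$, grouped by $d$, are as follows.

| $d$ | Sum of cosines | Contribution |
|---|---|---|
| 5 | $12\cos3\psi-6\cos\psi$ | $1/(8r_+^3)$ |
| 4 | $12\cos4\psi-6\cos2\psi-2$ | $r_-^2[\chi(2+7k-4k^2-k^3+2k^4)-3(1+k^2)\lambda]/(8\chi^9)$ |
| 3 | $12\cos5\psi-6\cos3\psi-2\cos\psi$ | $(2k^2+2k-1-\lambda/\chi)/(4r_+^3)$ |
| 2 | $-2\cos2\psi$ | $r_-(k\chi-\lambda)/(4\chi^5)$ |

Using $r_+r_-=\chi^2$, they add up to

$$
E_+=\frac{r_-^2}{8\chi^9}\left[(k^2-7)\lambda+\chi(1+14k-k^2-12k^3+4k^5)\right].\tag{B1}
$$

### 2. The term $V_-$

Take $\zeta=c+kx-i\chi y$ with $c$ real, and put $e=c^2-1$. At $c=1$,

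$$N=(\partial_c^2-\partial_c)\zeta^{-2}=4\partial_e^2\zeta^{-2}.$$

Define $h$, $\phi$ and $B$ by

$$
h(c)=\ln\frac{c+k+i\chi}{2k},\qquad\phi={\rm Im}\,h,\qquad\frac{dB}{dc}=-{\rm Im}\frac h{c-k+i\chi}.
$$

Then $(\vartheta_1,\vartheta_2,\vartheta_3)=(h/2,-\bar h/2,-i\phi)$ and $h(1)=\eta+i\lambda/2$. Primes denote evaluation at $c'$.

For $V_-$ we set $\zeta'=c'+kx-i\chi y$. Every bracket $[ij]$ is a constant times $c-c'$, so the cyclic sum in Eq. (A6) vanishes. Integrating from $c=c'$, where $\Phi=0$, gives

$$
\langle\zeta'^{-2}\mathsf G\zeta^{-2}\rangle=kK=-\frac{B(c)-B(c')+{\rm Im}(h\bar h')}{\chi\,(e-e')} .
$$

Expand $h=\sum h_ne^n$ and $B=\sum B_ne^n$. Extracting the coefficient of $e^2e'^2$,

$$
V_-=-\frac{64}\chi\left[B_5+{\rm Im}\left(h_5\bar h_0+h_4\bar h_1+h_3\bar h_2\right)\right].\tag{B2}
$$

Write $c=1+2\nu$, so that $e=4\nu(1+\nu)$. Lagrange inversion gives, for $n\ge1$,

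$$
h_n=\frac{(-1)^{n-1}}{n\,4^n}\sum_{j=1}^n\binom{2n-1-j}{n-1}(1-i\tau)^j,
$$

$$
B_5=-\frac1{5120}\,{\rm Im}\,[\nu^4]\,\frac{(1-i/\tau)\,\{h_0+\ln[1+(1-i\tau)\nu]\}}{[1+(1-i/\tau)\nu]\,(1+\nu)^5},
$$

where $[\nu^4]$ selects the coefficient of $\nu^4$. Let $a_1(t)=126-120t+10t^2$ and $a_2(t)=210-45t+t^2$. Then

$$
\begin{aligned}
5120\,B_5&=-\tfrac\lambda2a_1(1/t)+\tfrac\eta\tau a_2(1/t)+\frac{102/t-775+33t}{6\chi},\\
5120\,{\rm Im}(h_5\bar h_0)&=-\tfrac\lambda2a_1(t)-\eta\tau a_2(t),\\
{\rm Im}(h_4\bar h_1+h_3\bar h_2)&=\frac{t(73-t)}{6144\,\chi}.
\end{aligned}
$$

Since $\tau+1/\tau=2/\chi$, we have

$$a_1(t)+a_1(1/t)=\frac{32\sin5\lambda}{\chi^5},\qquad \frac{a_2(1/t)}{\tau}-\tau a_2(t)=\frac{32\cos5\lambda}{\chi^5}.$$

Equation (B2) then gives the first line of Eq. (13).

### 3. The term $V_+$

Now set $\zeta'=c'+kx+i\chi y$ and $\Psi=i\Phi$. Equations (A2) and (A6) become

$$
kK=\frac{\Psi(c,c')}{\chi\,(4\chi^2+e+e')},\qquad
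\partial_c\Psi=\partial_c\left[B+{\rm Im}(hh')\right]-\frac{\phi+\phi'}{c+c'+2k}+{\rm Im}\frac{h-\bar h'}{c-c'+2i\chi}.\tag{B3}
$$

The function $\Psi$ is symmetric. Let $\Psi_{jn}=\partial_c^j\partial_{c'}^n\Psi$ at $c=c'=1$. Equation (A2) gives

$$
\Psi_{00}=\frac{\eta\lambda}2+4\int_0^{\lambda/2}\psi\cot\psi\,d\psi-\int_0^\lambda\psi\cot\psi\,d\psi-4\,{\rm Im}\,\Lambda(h_0/2).
$$

Differentiate with respect to $\lambda$, using $d\Lambda(\theta)=\theta\,d\ln\sinh\theta$ and

$$
\sinh\frac{h_0}2=\frac{i\,e^{-3i\lambda/4}\sin(\lambda/2)}{2\sqrt{k\cos(\lambda/2)}} .
$$

The result is

$$
\frac{d\Psi_{00}}{d\lambda}=2\eta+\frac\lambda2\left(\cot\frac\lambda2-\tan\frac\lambda2-2\cot\lambda\right)=2\eta .
$$

Since $\Psi_{00}$ vanishes at $\lambda=0$, it equals $2\Xi$.

The other derivatives follow from Eq. (B3), with $d^nh/dc^n=(-1)^{n-1}(n-1)!\,[(1-i\tau)/2]^n$ at $c=1$:

$$
\begin{aligned}
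\Psi_{10}&=\frac{k\eta}\chi-\frac{\lambda r_-}{2\chi^2},\\
\Psi_{20}&=-\frac{k\eta}\chi+\frac{r_-}{2\chi^3}+\frac{\lambda r_-(1-k-k^2)}{2\chi^4},\\
\Psi_{11}&=\frac{kr_-(k\chi-\lambda)}{2\chi^4},\\
\Psi_{21}&=\frac{r_-^3\,[k\chi(3+2k)-\lambda]}{4\chi^6},\\
\Psi_{22}&=\frac{r_-^2\,[\chi(2+k^2-k\chi^4)-3k\lambda]}{2\chi^8}.
\end{aligned}
$$

Applying $(\partial_c^2-\partial_c)(\partial_{c'}^2-\partial_{c'})$ to $kK$ gives

$$
\chi V_+=\frac{3\Psi_{00}}{8\chi^{10}}-\frac{3\Psi_{10}}{4\chi^8}+\frac{2\Psi_{11}+\Psi_{20}-\Psi_{10}}{4\chi^6}-\frac{\Psi_{21}-\Psi_{11}}{2\chi^4}+\frac{\Psi_{22}-2\Psi_{21}+\Psi_{11}}{4\chi^2}.
$$

After substitution,

$$
\begin{aligned}
V_+={}&\frac{3\Xi}{4\chi^{11}}-\frac{k(3+2\chi^2)\eta}{4\chi^{10}}+\frac{\lambda r_-^2(7-6k-4k^2+2k^3+k^4)}{8\chi^{11}}\\
&+\frac{r_-(3-9k+15k^2+6k^3-14k^4-2k^5+4k^6)}{8\chi^{10}}.
\end{aligned}
$$

Adding Eq. (B1) gives Eq. (12).

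## Appendix C: Known limits and Chern-Simons gravity

Both results compared below were obtained by solving the corrected field equations, and so are independent of our method.

*Slow rotation.* If $\lambda$ is now defined by $\sin\lambda=j\equiv J/M^2$, Eqs. (8) and (17) give

$$
\frac I{M^3}=2r_+\left[1+f_1^2\left(\frac{W_{,\lambda}}\tau+\frac{r_-}kW\right)+O(\ell^6)\right].
$$

In the dilatonic theory with $\bar\varphi=0$, Eq. (18) turns the coefficient of $\ell^4/M^4$ into

$$
-0.2625+0.23593\,j^2+0.11703\,j^4+O(j^6).
$$

Section III B of Ref. [7] lists $0.2625000$, $0.2359276$ and $0.1170266$. The signs agree once the overall sign of the $j^4$ bracket there is fixed by the Kerr limit $I/M^3=2(1+\sqrt{1-j^2})$.

*Extremality.* Replace the last term of Eq. (1) by $\ell^2\varphi\,R_{\mu\nu\rho\sigma}\tilde R^{\mu\nu\rho\sigma}$, where the tilde denotes the dual. The source becomes $\pm{\rm Im}\,P$, and the argument of Sec. II B applies with $\hat\mu=\mu$. For all subextremal spins it gives

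$$
M=m-\frac{\ell^4}{2m^3}\tilde W+O(\ell^8),\qquad\tilde W=\tfrac12(W_+-W_-).\tag{C1}
$$

The $k\ln k$ terms cancel in this combination:

$$
\tilde W=\frac{3\mathcal C}8-\frac\pi{20}+\frac{143}{560}-\left(\frac{493}{420}+\frac{3\pi}{16}\right)k+O(k^2\ln k).\tag{C2}
$$

Differentiating the free energy at fixed $J$, with $T\simeq k/4\pi m$, gives a zero-temperature entropy correction $2\pi\ell^4\,\partial_k\tilde W/J$. For $\ell^2=\alpha'/4$, where $\alpha'$ is the string parameter, this is

$$
\delta S_{\rm W}=-\frac{\pi\alpha'^2}J\left(\frac{493}{3360}+\frac{3\pi}{128}\right).
$$

It is exactly the $\alpha'^2$ term that Cano and David obtained from the near-horizon geometry, Eq. (1.4) of Ref. [16]. The constant term of Eq. (C2) gives the shift of the extremal mass, which that geometry does not determine.
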